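\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\def\Sym{{\mathfrak S}}
\def\K{{\mathbb K}}
\def\C{{\mathbb C}}
\def\x{{\mathbf x}}
\def\ncsym{{\mathcal N}}
\def\R{{\mathcal R}}
\def\B{{\mathcal B}}
\def\Cat{\mathrm{Cat}}

\title[A Bessel law for noncommutative coinvariants]{A Bessel law for the coinvariant algebra of symmetric polynomials in non-commuting variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotic Hilbert function of the quotient of $\K\langle x_1,\ldots,x_n\rangle$ by the two-sided ideal generated by the symmetric polynomials without constant term. In degree $d=z\sqrt{n!}$ its dimension is $(\Phi(z)+o(1))\rho_n^{\,d}$. Here $\rho_n=n-1-O(1/n)$, and $\Phi$ is the Bessel function $J_1(2z)/z$, cut off at its first zero $z_0=1.9158\ldots$. In particular, this finite-dimensional algebra survives until degree $(z_0-o(1))\sqrt{n!}$, and its dimension is at least doubly exponential in $n$. The same law holds for the finite simple groups of Lie type.
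\vskip 2ex

\noindent{\sc R\'esum\'e.}\ Nous d\'eterminons le comportement asymptotique de la fonction de Hilbert du quotient de l'alg\`ebre libre par l'id\'eal bilat\`ere qu'engendrent les polyn\^omes sym\'etriques sans terme constant. \`A l'\'echelle $\sqrt{n!}$, il est donn\'e par une fonction de Bessel tronqu\'ee \`a son premier z\'ero.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Much of the invariant theory of a finite reflection group $W$ is encoded in one finite-dimensional algebra. Let $\K$ be a field of characteristic zero, let $\x=\{x_1,\ldots,x_n\}$, and let $W$ act linearly on $S=\K[\x]$. Dividing $S$ by the ideal generated by the invariants of positive degree gives the \textbf{coinvariant algebra} $S_W$. By Chevalley's theorem \cite{Che}, $S\simeq S_W\otimes S^W$ and $S_W$ is the regular representation. When $W$ is the symmetric group $\Sym_n$, the ideal has $n$ generators, and $S_W$ has dimension $n!$ and top degree $\binom n2$.

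We study the same construction in the free algebra $T=\K\langle\x\rangle$. Its subalgebra $\ncsym=T^{\Sym_n}$ of symmetric polynomials in non-commuting variables goes back to Wolf \cite{Wol}; see also \cite{RosSag}. Several coinvariant \emph{spaces} have been attached to it. The quotient of $T$ by the one-sided ideal generated by $\ncsym_+$ is described in \cite{BRRZ,BRZ}, and Bergeron and Lauve \cite{BerLau} construct a coinvariant space inside $\ncsym$ for the action on places. These spaces are infinite-dimensional, and in each case a tensor product decomposition expresses the Hilbert series as a ratio of two known series.

The literal counterpart of $S_W$ is the \textbf{noncommutative coinvariant algebra}
\begin{equation}\label{eq:R}
	\R := T\big/\langle \ncsym_+\rangle=\bigoplus_{d\geq0}\R_d,
\end{equation}
where $\langle\ncsym_+\rangle$ is the two-sided ideal. No such decomposition is available for it. Aval, Bergeron and Li \cite[Thm.~5.1]{ABL} proved that $\R$ is finite-dimensional. This is also a case of the theorem of Bergman and Isaacs \cite{BerIsa} that a $\K$-algebra is nilpotent if a finite group acts on it without nonzero fixed points. To our knowledge, nothing precise has been known about the size of $\R$ beyond computations for very small $n$.

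The answer involves the Bessel function $J_1$ and the Catalan numbers $\Cat_r$. Put
\begin{equation}\label{eq:F}
	F(z):=\frac{J_1(2z)}{z}=\sum_{r\geq0}(-1)^r\,\Cat_r\,\frac{z^{2r}}{(2r)!},
\end{equation}
and let $z_0=1.9158\ldots$ be the least positive zero of $F$. Define $\Phi(z)=F(z)$ for $0\leq z\leq z_0$ and $\Phi(z)=0$ for $z\geq z_0$. Our main result is the following.

\begin{theo}\label{thm:main}
There are real numbers $\rho_n=n-1-O(1/n)$ such that
\begin{equation}\label{eq:main}
	\lim_{n\to\infty}\ \sup_{d\geq0}\ \left|\frac{\dim\R_d}{\rho_n^{\,d}}-\Phi\Bigl(\frac{d}{\sqrt{n!}}\Bigr)\right|=0 .
\end{equation}
\end{theo}

The number $\rho_n$ is the growth rate of the algebra obtained by imposing only the relations of degree at most $\lceil n^{3/2}\rceil$. It cancels from the ratios $\dim\R_{d+e}/(\dim\R_d\dim\R_e)$, whose limits therefore depend on $\Phi$ alone. We also obtain counterparts of the classical facts recalled above.

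\begin{coro}\label{cor:main}
Fix $0<\delta<z_0$ and let $n\to\infty$.
\begin{enumerate}
\item[(i)] The top degree of $\R$ is at least $(z_0-o(1))\sqrt{n!}$, and
$$\log\dim\R\ \geq\ (z_0-o(1))\sqrt{n!}\,\log n .$$
\item[(ii)] Uniformly for $n^{3/2}\leq d\leq(z_0-\delta)\sqrt{n!}$, the $\Sym_n$-module $\R_d$ embeds in a multiple of the regular representation of dimension $(1+o(1))\dim\R_d$.
\item[(iii)] For all but $o(\sqrt{n!})$ of these degrees $d$, the number of minimal generators of $\langle\ncsym_+\rangle$ in degree $d$ lies between $(1-\delta)\dim\R_d/n!$ and $(1+\delta)\dim\R_d/n!$.
\end{enumerate}
\end{coro}

The scale $\sqrt{n!}$ is that of the birthday problem. Indeed, apply construction \eqref{eq:R} to the regular representation of an \emph{abelian} group of order $q$ over $\C$. The quotient has as a basis the words in the characters whose partial products are all distinct. Its dimension in degree $d\leq q$ is $(q-1)(q-2)\cdots(q-d)$, and the limit law is $e^{-z^2/2}$. This is the Fourier transform of the Gaussian, whereas $F$ is the Fourier transform of the semicircle. Unlike $e^{-z^2/2}$, the function $F$ has a zero, and this produces the threshold $z_0$. We stress that past the threshold we prove only $\dim\R_d=o(\rho_n^{\,d})$. The top degree of $\R$ is bounded from below but is not determined.

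Several ideas come from elsewhere. Our lower bounds use the counting argument of Golod and Shafarevich \cite{GolSha}. An alternating sum over compatible families of constraints, such as \eqref{eq:F}, is what the quantum version of Shearer's bound predicts for the common kernel of \emph{generic} projections \cite{SMLM,HLSZ}. Our projections are far from generic, and the abelian example shows that this prediction can fail. The main task is to prove it for $\Sym_n$. We do so with a signed sum over heaps \cite{CarFoa,Vie}, modelled on the projections onto one-dimensional representations in Hecke--von Neumann algebras \cite{Dym}.

Section~\ref{sec:R} describes $\R$ by projections and deals with the relations of low degree. Section~\ref{sec:heaps} collects the combinatorics. The upper bound in Theorem~\ref{thm:main}, which is the harder half, is proved in Section~\ref{sec:upper}. In Section~\ref{sec:lower} we deduce the lower bound from it, and in Section~\ref{sec:other} we treat the simple groups of Lie type.

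\section{The algebra $\R$ of noncommutative coinvariants}\label{sec:R}

\subsection{Vector space structure of $\R$}
The algebra $\R$ is defined over $\mathbb Q$, so we may take $\K=\C$. Write $G=\Sym_n$ and $q=|G|$. Let $V=T_1/\C(x_1+\cdots+x_n)$, of dimension $m=n-1$, and let $T(V)$ be its tensor algebra. By averaging, every invariant of $T(V)$ lifts to an invariant of $T$. Hence
$$\R=T(V)\big/\langle T(V)^G_+\rangle .$$
We set $a_d:=\dim\R_d$.

Fix a $G$-invariant Hermitian inner product on $V$. For $g\in G$ and $0\leq i<j\leq d$, let $g_{ij}$ be the operator on $V^{\otimes d}$ that applies $g$ in the places $i+1,\ldots,j$ and does nothing in the others. Then
$$P_{ij}:=\frac1q\sum_{g\in G}g_{ij}$$
is an orthogonal projection, and the degree $d$ component of $\langle T(V)^G_+\rangle$ is the sum of the images of the $P_{ij}$. So $\R_d$ is isomorphic to the space of \textbf{harmonics}
$$K_d:=\bigcap_{0\leq i<j\leq d}\ker P_{ij}.$$

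\subsection{Three properties of the representation}
All asymptotic notation refers to $n\to\infty$. Let $\chi$ be the character of $V$, and put
$$L:=\lceil n^{3/2}\rceil,\qquad
\theta_j:=\frac{\dim (V^{\otimes j})^G}{m^j},\qquad
\nu_j:=\Bigl(\frac1q\sum_{g\in G}\Bigl|\frac{\chi(g)}m\Bigr|^{2j}\Bigr)^{1/2},$$
and $\kappa:=\theta_1+\cdots+\theta_L$.

\begin{lemm}\label{lem:P}
We have $\kappa=O(n^{-2})$, and the following properties hold.
\begin{enumerate}
\item[(P1)] $L=o(\sqrt q)$, \ $q=o(m^L)$, \ and \ $\eta:=\sum_{g\neq1}|\chi(g)/m|^L=o(1)$.
\item[(P2)] $L\kappa=o(1)$ \ and \ $\nu_1+\cdots+\nu_L=o(1)$.
\item[(P3)] A fixed nontrivial word in a free group, evaluated at independent uniform elements of $G$, equals $1$ with probability $o(1)$.
\end{enumerate}
\end{lemm}

\begin{proof}
The first two claims of (P1) are clear. At most $n^s$ permutations move exactly $s$ points. For these $\chi(g)=m-s$, so $|\chi(g)/m|\leq e^{-s/m}$ when $n\geq5$. Thus $\eta\leq\sum_{s\geq2}(ne^{-L/m})^s=o(1)$.

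Next, $\theta_1=0$. Since $\ncsym_j$ is spanned by elements indexed by set partitions of a $j$-set, $\theta_j=O(n^{-j})$ for each fixed $j$. Moreover $\theta_j=q^{-1}\sum_g(\chi(g)/m)^j$, where $\chi(g)/m\in[-1,1]$. Therefore $\nu_j^2=\theta_{2j}$, and $\theta_j\leq\theta_6$ for $j\geq6$. It follows that $\kappa=O(n^{-2}+Ln^{-6})$ and $\sum_{j\leq L}\nu_j=O(n^{-1}+Ln^{-3})$. This gives (P2).

Property (P3) is well known. Take a reduced word of length $t$ and apply its letters one at a time to the point $1$, revealing values of the permutations only when they are needed. As long as the points visited are distinct, the next value has not been revealed and is uniform on at least $n-t$ points. So some point is visited twice with probability at most $t^2/(n-t)$.
\end{proof}

From now on we use nothing about $G$, $V$ and $L$ other than (P1)--(P3). Here is a first consequence. The multiplicity of an irreducible character $\psi$ in $V^{\otimes L}$ is at most $(1+\eta)\psi(1)m^L/q$. Put $N:=\lceil(1+\eta)m^L/q\rceil$. Then there is a $G$-equivariant isometric embedding
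\begin{equation}\label{eq:window}
	V^{\otimes L}\hookrightarrow M:=\C[G]^{\oplus N},\qquad \dim M=Nq=(1+o(1))\,m^L .
\end{equation}
Hence, for any representation $U$, the product $U\otimes V^{\otimes L}$ embeds in $N\dim U$ copies of the regular representation.

\subsection{Dimension enumeration for short relations}
Let $\B$ be the quotient of $T(V)$ by the ideal generated by the invariants of degrees $1,\ldots,L$, and put $b_d:=\dim\B_d$. As above,
$$\B_d\simeq W_d:=\bigcap_{0<j-i\leq L}\ker P_{ij}\ \supseteq\ K_d .$$
Since $b_{d+e}\leq b_db_e$, the limit $\rho=\rho_n:=\lim_{d\to\infty}b_d^{1/d}$ exists.

\begin{lemm}\label{lem:short}
For large $n$ we have $m(1-2\kappa)\leq\rho\leq m$. Moreover $(m/\rho)^L=1+o(1)$, and $\rho^d\leq b_d\leq(1+o(1))\rho^d$ uniformly in $d$.
\end{lemm}

\begin{proof}
Put $\sigma=m(1-2\kappa)$. By (P2), $(m/\sigma)^L=1+o(1)$, and we take $n$ so large that this is at most $2$. The space $\B_d$ is the quotient of $\B_{d-1}\otimes V$ by the images of the spaces $\B_{d-j}\otimes(V^{\otimes j})^G$ with $1\leq j\leq\min(d,L)$. Suppose that $b_e\geq\sigma b_{e-1}$ for all $1\leq e<d$. Then
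$$b_d\geq m\,b_{d-1}-\sum_j\theta_jm^j\,b_{d-j}\geq\Bigl(m-\sigma\sum_j\theta_j(m/\sigma)^j\Bigr)b_{d-1}\geq\sigma\,b_{d-1}.$$
By induction this holds for all $d$, and so $\sigma\leq\rho\leq m$.

Likewise, $\B_{d+e}$ is the quotient of $\B_d\otimes\B_e$ by the images of the spaces $\B_{d-s}\otimes(V^{\otimes j})^G\otimes\B_{e-j+s}$ with $1\leq s<j\leq L$. Each of them has dimension at most $\theta_j(m/\sigma)^jb_db_e\leq2\theta_jb_db_e$. Therefore
$$(1-2L\kappa)\,b_db_e\leq b_{d+e}\leq b_db_e .$$
Iterating gives $(1-2L\kappa)^{t-1}b_d^{\,t}\leq b_{td}\leq b_d^{\,t}$. Take $t$-th roots and let $t\to\infty$ to get $(1-2L\kappa)b_d\leq\rho^d\leq b_d$.
\end{proof}

The quantity to be estimated is $\varphi_d:=a_d/\rho^d$. Since $a_{d+e}\leq a_db_e$, we have
\begin{equation}\label{eq:monotone}
	\varphi_{d+e}\leq(1+o(1))\,\varphi_d\quad\hbox{uniformly in $d$ and $e$.}
\end{equation}
In particular, $\varphi_d\leq1+o(1)$ for all $d$.

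\section{Heaps of chords}\label{sec:heaps}

\subsection{Enumeration}
A \textbf{chord} on $[k]=\{1,\ldots,k\}$ is a pair $(s,t)$ with $s<t$. Two chords $(s,t)$ and $(s',t')$ \textbf{cross} if $s<s'<t<t'$ or $s'<s<t'<t$. A \textbf{matching} is a set of chords whose endpoints are all distinct. A \textbf{heap} $w$ is a matching together with an acyclic orientation of its crossing graph, and $|w|$ is its number of chords. Let $H_r$ be the number of heaps with $r$ chords on $[2r]$, so that $H_0=H_1=1$ and $H_2=4$. There are $\binom k{2r}H_r$ heaps with $r$ chords on $[k]$.

The first formula below is an instance of Cartier--Foata inversion \cite{CarFoa,Vie}. The connection between these heaps and Bessel functions appears in work of Josuat-Verg\`es \cite{Jos}.

\begin{lemm}\label{lem:bessel}
For $z\geq0$ we have, with the convention $1/0=\infty$,
\begin{equation}\label{eq:heaps}
	\sum_{r\geq0}H_r\,\frac{z^{2r}}{(2r)!}=\frac1{\Phi(z)} .
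\end{equation}
For $0\leq z\leq z_0$ we have
\begin{equation}\label{eq:convolution}
	\iint_{u,v\geq0,\ u+v\leq z}\Phi(u)\Phi(v)\,du\,dv=1-\Phi(z).
\end{equation}
\end{lemm}

\begin{proof}
Fix $r\geq1$. Consider the pairs consisting of a heap with $r$ chords on $[2r]$ and a set of $j$ of its sources. Sources never cross one another. So giving such a pair amounts to giving a noncrossing perfect matching on a $2j$-subset and a heap with $r-j$ chords on the complement. A nonempty heap has a source, whence
$$\sum_j(-1)^j\binom{2r}{2j}\Cat_j\,H_{r-j}=0 .$$
Thus the series in \eqref{eq:heaps} is the Taylor series of $1/F$. Its coefficients are nonnegative, so its radius of convergence is $z_0$ by Pringsheim's theorem. It diverges for $z\geq z_0$ because $1/F(z)\to\infty$ as $z$ increases to $z_0$.

The integral of $u^{2i}v^{2j}/((2i)!\,(2j)!)$ over the triangle in \eqref{eq:convolution} equals $z^{2i+2j+2}/(2i+2j+2)!$. Hence \eqref{eq:convolution} is the Catalan recurrence.
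\end{proof}

\subsection{Heaps and free groups}
Fix $k$. For each heap $w$ on $[k]$, choose once and for all a linear order on its chords that is compatible with the orientation. Let $y=(y_c)_{c\in w}$ be a family of elements of some group. Its \textbf{profile} is the sequence $h^w(y)=(h_0,\ldots,h_k)$ given by
$$h_u:=\prod_{c=(s,t)\in w,\ \ s\leq u<t}y_c ,$$
where the product is taken in the chosen order. Note that $h_0=h_k=1$.

If $s$ is not an endpoint of $w$, then $h_{s-1}=h_s$. If $s$ is the left endpoint of $c$, then
\begin{equation}\label{eq:jump}
	h_{s-1}=\alpha\beta\qquad\hbox{and}\qquad h_s=\alpha\,y_c\,\beta ,
\end{equation}
where $\alpha$ and $\beta$ involve only chords that start before $s$. At the right endpoint of $c$ the same holds with $h_{s-1}$ and $h_s$ exchanged. We draw two conclusions. First, the \textbf{jump} $h_{s-1}^{-1}h_s$ is conjugate to $y_c$ at the left endpoint of $c$ and to $y_c^{-1}$ at the right one. Second, working from left to right, we can recover each $y_c$ as a word in $h_0,\ldots,h_k$ that depends only on $w$ and $c$.

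Let $\Omega_w\subseteq G^{k+1}$ be the set of profiles $h^w(y)$ with all $y_c\in G\setminus\{1\}$. It has $(q-1)^{|w|}$ elements.

\begin{lemm}\label{lem:free}
Let $w\neq w'$ be heaps on $[k]$. If their sets of endpoints differ, then $\Omega_w\cap\Omega_{w'}$ is empty. Otherwise $|\Omega_w\cap\Omega_{w'}|=o(q^{|w|})$.
\end{lemm}

\begin{proof}
A profile in $\Omega_w$ has nontrivial jumps exactly at the endpoints of $w$. This proves the first claim, so assume that the endpoints agree. Take for $y$ the generators of a free group. Let $y'$ be the family obtained by applying the recovery words of $w'$ to $h^w(y)$. If $h^w(y)\neq h^{w'}(y')$, then some fixed nontrivial word vanishes at every family in $G$ whose $w$-profile lies in $\Omega_{w'}$, and (P3) finishes the proof.

Suppose then that $h^w(y)=h^{w'}(y')$. The jumps at the two endpoints of a chord of $w'$ are conjugate up to inversion, and distinct free generators are not. So $w$ and $w'$ have the same matching, and each $y'_c$ is conjugate to $y_c$. As $w\neq w'$, there are chords $a=(s,t)$ and $b=(s',t')$ with $s<s'<t<t'$ that are ordered oppositely in $w$ and $w'$. Pass to the quotient in which $y_c=1$, and hence $y'_c=1$, for all $c\neq a,b$. Comparing the profiles at $u=s$ and at $u=t$ gives $y'_a=y_a$ and $y'_b=y_b$. Comparing them at $u=s'$ now gives $y_ay_b=y_by_a$. This is false in the free group on $y_a$ and $y_b$.
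\end{proof}

\section{The Hilbert function of $\R$ (upper bound)}\label{sec:upper}

We will construct an operator that acts on $K_d$ by a large scalar, but has small mean square on a larger space of dimension about $\rho^d$. If $X$ is an operator on a Hilbert space and $U$ is a nonzero subspace with orthonormal basis $\{v_i\}$, we write
$$\omega_U(X):=\frac1{\dim U}\sum_i\langle Xv_i,v_i\rangle .$$
This does not depend on the basis, and it is multiplicative over tensor products. The subspace $U$ need not be stable under $X$.

\subsection{Cutting a segment}
Let $\ell=\ell(n)$ be a positive integer with $\ell=O(\sqrt q)$. For $a,b\in G$, define an operator on $V^{\otimes\ell}$ by
$$Y(a,b):=\sum_{i=1}^{\ell}a^{\otimes i}\otimes b^{\otimes(\ell-i)} .$$
Put $f_{ij}(g):=\omega_{W_\ell}(g_{ij})$. This is a class function, because $W_\ell$ is $G$-stable. Expanding the product, we find
\begin{equation}\label{eq:cov}
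	\omega_{W_\ell}\bigl(Y(a,b)^*Y(a,b)\bigr)=\Gamma(a^{-1}b),
\end{equation}
where
$$\Gamma(g):=\ell+\sum_{1\leq i<j\leq\ell}\bigl(f_{ij}(g)+f_{ij}(g^{-1})\bigr).$$
Thus $\Gamma$ is a nonnegative class function with $\Gamma(g)=\Gamma(g^{-1})$. For a function $f$ on $G$, set $\|f\|^2:=q^{-1}\sum_{g\neq1}|f(g)|^2$. The identity is omitted from this sum.

\begin{lemm}\label{lem:cov}
We have $\|\Gamma-\ell\|=o(\ell)$.
\end{lemm}

\begin{proof}
Fix $i<j$ and put $e=j-i$. For an irreducible character $\psi$, let $\pi_\psi$ be the projection onto the $\psi$-isotypic component for the action $g\mapsto g_{ij}$. The numbers $p(\psi):=\omega_{W_\ell}(\pi_\psi)$ form a probability distribution. Averaging over conjugacy classes gives
$$f_{ij}=\sum_\psi p(\psi)\,\frac{\psi}{\psi(1)} .$$
We have $W_\ell\subseteq W_i\otimes U\otimes W_{\ell-j}$, where $U=V^{\otimes e}$ if $e\leq L$ and $U=W_{e-L}\otimes V^{\otimes L}$ if $e>L$. By Lemma~\ref{lem:short}, the larger space has dimension $(1+o(1))b_\ell$, uniformly in $i$ and $j$. Since $\pi_\psi$ is positive semidefinite,
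\begin{equation}\label{eq:dominate}
	p(\psi)\leq(1+o(1))\,\frac{\dim U_\psi}{\dim U},
\end{equation}
where $U_\psi$ is the $\psi$-isotypic component of $U$.

Suppose that $e\leq L$. Then $(\chi/m)^e=\sum_\psi(\dim U_\psi/\dim U)\,\psi/\psi(1)$. So \eqref{eq:dominate} and the orthogonality of characters give $\|f_{ij}\|\leq2\nu_e$ for large $n$.

Suppose that $e>L$, and let $p_0(\psi)=\psi(1)^2/q$. By \eqref{eq:window} and \eqref{eq:dominate} we have $p\leq(1+\epsilon)p_0$, with $\epsilon=o(1)$ independent of $i$, $j$ and $\psi$. The function $\sum_\psi p_0(\psi)\psi/\psi(1)$ vanishes away from the identity. Therefore
$$\|f_{ij}\|^2\leq\sum_\psi\frac{(p(\psi)-p_0(\psi))^2}{\psi(1)^2}=\frac1q\Bigl(\sum_\psi\frac{p(\psi)^2}{p_0(\psi)}-1\Bigr)\leq\frac\epsilon q .$$

Summing over $i<j$, we obtain
$$\|\Gamma-\ell\|\leq4\ell\,(\nu_1+\cdots+\nu_L)+\ell^2\sqrt{\epsilon/q}.$$
This is $o(\ell)$ by (P2) and the assumption $\ell=O(\sqrt q)$.
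\end{proof}

\subsection{Chord operators}\label{sec:chords}
Fix $k\geq2$ and suppose that $d=k\ell+(k-1)L$. Divide the $d$ places into $k$ \textbf{segments} of length $\ell$, separated by $k-1$ \textbf{windows} of length $L$. Window $u$ lies between segments $u$ and $u+1$. Using \eqref{eq:window} in every window, we embed $V^{\otimes d}$ in
$$E:=V^{\otimes\ell}\otimes M\otimes V^{\otimes\ell}\otimes\cdots\otimes M\otimes V^{\otimes\ell}.$$
The harmonics $K_d$ then lie in the subspace
$$E_0:=W_\ell\otimes M\otimes W_\ell\otimes\cdots\otimes M\otimes W_\ell .$$
By Lemma~\ref{lem:short} and \eqref{eq:window},
\begin{equation}\label{eq:E0}
	\dim E_0=(1+o(1))\,\rho^d .
\end{equation}
We write $\omega$ for $\omega_{E_0}$.

To a sequence $h=(h_0,\ldots,h_k)$ in $G$ with $h_0=h_k=1$ we attach an operator $Y_h$ on $E$, a tensor product over the windows and segments. On window $u$ it acts by $h_u$. On segment $s$ it acts by $Y(h_{s-1},h_s)$ if $h_{s-1}\neq h_s$, and by $h_s^{\otimes\ell}$ otherwise. Every nonidentity element of $G$ has trace zero on $M$. Together with \eqref{eq:cov}, this gives
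\begin{equation}\label{eq:orth}
	\omega(Y_h^*Y_{h'})=\delta_{h,h'}\prod_{s\,:\ h_{s-1}\neq h_s}\Gamma(h_{s-1}^{-1}h_s).
\end{equation}

If $i$ and $j$ are places in segments, then $P_{ij}$ extends to $E$ by the same formula. For a chord $c=(s,t)$ on $[k]$, let
$$Q_c:=\sum_{i,j}\Bigl(P_{ij}-\frac1q\Bigr)=\frac1q\sum_{g\neq1}\ \sum_{i,j}g_{ij},$$
where $i$ runs over the places of segment $s$ and $j$ over those of segment $t$. For a heap $w$, let $Q_w$ be the product of the $Q_c$ in the chosen order. Every $P_{ij}$ kills $K_d$, so
\begin{equation}\label{eq:scalar}
	Q_w\ \hbox{ acts on $K_d$ as the scalar }\ (-\ell^2/q)^{|w|}.
\end{equation}

\begin{prop}\label{prop:gram}
Suppose that $\ell^2/q\to\lambda$. Then, for all heaps $w$ and $w'$ on $[k]$,
$$\omega(Q_w^*Q_{w'})\longrightarrow\delta_{w,w'}\,\lambda^{|w|}.$$
\end{prop}

\begin{proof}
The operator $\sum_{i,j}g_{ij}$ in the definition of $Q_c$ acts by $Y(1,g)$ on segment $s$, by $Y(g,1)$ on segment $t$, and by $g$ on everything in between. In a heap, each segment is an endpoint of at most one chord. Moreover
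$$\alpha^{\otimes\ell}\,Y(a,b)\,\beta^{\otimes\ell}=Y(\alpha a\beta,\alpha b\beta).$$
Comparing with \eqref{eq:jump}, and recalling that $y\mapsto h^w(y)$ is injective, we get
$$Q_w=q^{-|w|}\sum_{h\in\Omega_w}Y_h .$$
If $w$ and $w'$ have different sets of endpoints, then $\omega(Q_w^*Q_{w'})=0$ by \eqref{eq:orth} and Lemma~\ref{lem:free}.

Otherwise put $r=|w|=|w'|$, and let $\gamma=\Gamma^2/\ell^2$. The two jumps belonging to a chord $c$ are conjugate to $y_c$ and $y_c^{-1}$. So \eqref{eq:orth} gives
$$\omega(Q_w^*Q_{w'})=\Bigl(\frac{\ell^2}q\Bigr)^{r}\,\frac1{q^r}\sum_{y\,:\ h^w(y)\in\Omega_w\cap\Omega_{w'}}\ \prod_{c\in w}\gamma(y_c).$$
By Lemma~\ref{lem:cov} and the Cauchy--Schwarz inequality, $q^{-1}\sum_{g\neq1}|\gamma(g)-1|=o(1)$. Since $r$ is fixed, it follows that
$$\frac1{q^r}\sum_{y\in(G\setminus\{1\})^r}\Bigl|\prod_c\gamma(y_c)-1\Bigr|=o(1).$$
Hence $\omega(Q_w^*Q_{w'})=\lambda^r\,|\Omega_w\cap\Omega_{w'}|/q^r+o(1)$. Now apply Lemma~\ref{lem:free} if $w\neq w'$, and $|\Omega_w|=(q-1)^r$ if $w=w'$.
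\end{proof}

\subsection{The test operator}

\begin{prop}\label{prop:upper}
We have $\varphi_d\leq\Phi(d/\sqrt q)+o(1)$, uniformly in $d$.
\end{prop}

\begin{proof}
The function $\Phi$ is continuous. Passing to subsequences, it is enough to show that $\limsup\varphi_d\leq\Phi(z)$ whenever $d=d(n)$ satisfies $d/\sqrt q\to z\in[0,\infty]$. The case $z=0$ follows from \eqref{eq:monotone}, and so does the reduction of the case $z>z_0$ to $z=z_0$. Assume that $0<z\leq z_0$.

Fix $k\geq2$. By \eqref{eq:monotone} we may decrease $d$ by less than $k$ so that $d=k\ell+(k-1)L$. Then $\ell^2/q\to\lambda:=z^2/k^2$, by (P1). In the setting of Section~\ref{sec:chords}, define
$$\xi:=\sum_w(-1)^{|w|}Q_w\qquad\hbox{and}\qquad Z_k:=\sum_w\lambda^{|w|}.$$
Both sums run over the finitely many heaps on $[k]$, including the empty one. By \eqref{eq:scalar}, $\xi$ acts on $K_d$ as a scalar equal to $Z_k+o(1)$. By Proposition~\ref{prop:gram}, $\omega(\xi^*\xi)=Z_k+o(1)$.

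Compute $\omega(\xi^*\xi)$ in an orthonormal basis of $E_0$ that extends one of $K_d$, and discard the terms outside $K_d$. They are nonnegative, so
$$\frac{a_d}{\dim E_0}\,\bigl(Z_k+o(1)\bigr)^2\leq Z_k+o(1).$$
With \eqref{eq:E0}, this gives $\limsup\varphi_d\leq1/Z_k$ for every $k$. Finally, Fatou's lemma and \eqref{eq:heaps} give
$$\liminf_{k\to\infty}Z_k=\liminf_{k\to\infty}\sum_r\binom k{2r}H_r\,\frac{z^{2r}}{k^{2r}}\ \geq\ \sum_rH_r\,\frac{z^{2r}}{(2r)!}=\frac1{\Phi(z)} .\qedhere$$
\end{proof}

\section{The Hilbert function of $\R$ (lower bound)}\label{sec:lower}

\subsection{Counting the long relations}
An upper bound on $\R$ limits the number of relations that $\R$ can have, and so it yields a lower bound on $\R$. Let $J$ be the kernel of $\B\to\R$, and put $J'=\B_+J+J\B_+$. Choose a complement $X_e$ of $J'_e$ in $J_e$. Let $r_e:=\dim X_e$ and $\mu_e:=q\,r_e/\rho^e$. For $e\leq L$ we have $r_e=0$. For $e>L$, the integer $r_e$ is the number of minimal generators of $\langle\ncsym_+\rangle$ in degree $e$.

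\begin{lemm}\label{lem:GS}
Uniformly in $e$ and $d$, we have
\begin{align}
	\mu_e&\leq\Phi(e/\sqrt q)+o(1),\label{eq:relations}\\
	1-\varphi_d&\leq\frac{1+o(1)}q\sum_{i+e\leq d}\varphi_i\,\mu_e .\label{eq:GS}
\end{align}
\end{lemm}

\begin{proof}
Let $e>L$. The ideal $J$ is generated by invariants, so $G$ acts trivially on $J_e/J'_e$. This space is a submodule of $\B_e/J'_e$, which is a quotient of $\R_{e-L}\otimes V^{\otimes L}$. By \eqref{eq:window}, $r_e\leq Na_{e-L}$. As $Nq=(1+o(1))\rho^L$, we get $\mu_e\leq(1+o(1))\varphi_{e-L}$. Now \eqref{eq:relations} follows from Proposition~\ref{prop:upper}, because $L=o(\sqrt q)$ and $\Phi$ is uniformly continuous.

Choose a complement $A_i$ of $J_i$ in $\B_i$, so that $\dim A_i=a_i$. We claim that
$$J_d=\sum_{i+e\leq d}A_i\,X_e\,\B_{d-i-e}.$$
Indeed, the $X_e$ generate $J$, and $\B_iX_e\B_{d-i-e}\subseteq A_iX_e\B_{d-i-e}+J_i\B_{d-i}$ with $i<d$. The claim follows by induction on $d$. Consequently
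$$b_d-a_d\leq\sum_{i+e\leq d}a_i\,r_e\,b_{d-i-e}.$$
Divide by $\rho^d$ and use Lemma~\ref{lem:short} to obtain \eqref{eq:GS}.
\end{proof}

\subsection{Proof of main theorem}
Lemmas~\ref{lem:P} and \ref{lem:short} give $\rho_n=n-1-O(1/n)$. In view of Proposition~\ref{prop:upper}, it remains to show that $\varphi_d\geq\Phi(d/\sqrt q)-o(1)$ uniformly in $d$. This is trivial for $d\geq z_0\sqrt q$.

Let $z=d/\sqrt q\leq z_0$. Insert Proposition~\ref{prop:upper} and \eqref{eq:relations} into \eqref{eq:GS}. The sum has $O(q)$ terms, so
$$1-\varphi_d\leq\frac1q\sum_{i+e\leq d}\Phi\Bigl(\frac i{\sqrt q}\Bigr)\Phi\Bigl(\frac e{\sqrt q}\Bigr)+o(1).$$
The right-hand side is a Riemann sum for the integral in \eqref{eq:convolution}. It therefore equals $1-\Phi(z)+o(1)$, uniformly in $z$. This proves Theorem~\ref{thm:main}.\qed

\subsection{Module structure and generators}
We now prove Corollary~\ref{cor:main}. Recall that $\Phi$ is bounded away from zero on $[0,z_0-\delta]$.
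\smallskip

\emph{(i).}\ Apply Theorem~\ref{thm:main} with $d=\lfloor(z_0-\delta)\sqrt q\rfloor$, and let $\delta$ tend to zero.
\smallskip

\emph{(ii).}\ The module $\R_d$ is a quotient, hence a summand, of $\R_{d-L}\otimes V^{\otimes L}$. By \eqref{eq:window}, it embeds in a multiple of the regular representation of dimension $Nq\,a_{d-L}=(1+o(1))\rho^d\varphi_{d-L}$. By Theorem~\ref{thm:main}, $\varphi_{d-L}=(1+o(1))\varphi_d$ in the given range.
\smallskip

\emph{(iii).}\ Put $\Psi(v)=\int_0^v\Phi(u)\,du$, and apply \eqref{eq:GS} with $d=\lfloor z_0\sqrt q\rfloor$. By Theorem~\ref{thm:main},
$$\frac1{\sqrt q}\sum_{e\leq d}\mu_e\,\Psi\Bigl(z_0-\frac e{\sqrt q}\Bigr)\geq1-o(1).$$
If $\mu_e$ is replaced by $\Phi(e/\sqrt q)$, the left-hand side becomes $1+o(1)$, by \eqref{eq:convolution}. Since $\Psi\geq0$ is increasing and $\Psi(\delta)>0$, the bound \eqref{eq:relations} forces
$$\sum_{e\leq(z_0-\delta)\sqrt q}\bigl|\mu_e-\Phi(e/\sqrt q)\bigr|=o(\sqrt q).$$
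So $q\,r_e/a_e=\mu_e/\varphi_e$ is within $\delta$ of $1$ for all but $o(\sqrt q)$ of these $e$.\qed

\section{The coinvariant algebra of a simple group of Lie type}\label{sec:other}

The proof of \eqref{eq:main} used only (P1)--(P3). It therefore applies to the algebra $\R(G,V):=T(V)/\langle T(V)^G_+\rangle$ for any sequence of triples $(G,V,L)$ with these properties. Here is a large supply.

\begin{theo}\label{thm:lie}
Let $G$ run through a sequence of finite simple groups of Lie type with $|G|\to\infty$. For each $G$, let $V$ be any nonzero finite-dimensional complex representation with $V^G=0$. Then there are numbers $\rho=(1-o(1))\dim V$ such that
$$\sup_{d\geq0}\ \left|\frac{\dim\R(G,V)_d}{\rho^{\,d}}-\Phi\Bigl(\frac d{\sqrt{|G|}}\Bigr)\right|\longrightarrow0 .$$
\end{theo}

\begin{proof}
We use three published results. Let $D$ be the least degree of a nontrivial irreducible character of $G$.
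\begin{itemize}
\item There is an absolute constant $c<1$ with $|\psi(g)|\leq c\,\psi(1)$ for all $g\neq1$ and all nontrivial irreducible characters $\psi$ \cite{Glu}. We may assume that $c\geq1/2$.
\item The bounds of Landazuri and Seitz \cite{LanSei} give $\log|G|=O((\log D)^2)$.
\item Property (P3) holds for nonabelian finite simple groups of order tending to infinity \cite{DPSS}.
\end{itemize}
Take $L=\lceil2\log q/\log(1/c)\rceil$. Then $\eta\leq qc^L\leq1/q$ and $m^L\geq2^L\geq q^2$, so (P1) holds. The module $V$ has at most $m/D$ irreducible summands, whence $\nu_j\leq\nu_1\leq1/D$. Also $\theta_1=0$, and $\theta_j\leq\nu_1^2\leq1/D^2$ for $j\geq2$. Since $L/D\to0$, property (P2) holds as well.
\end{proof}

We close with the question that these methods leave open. Is the top degree of $\R$ asymptotic to $z_0\sqrt{n!}$, or does a thin part of the algebra survive well past the threshold? The argument of Section~\ref{sec:upper} controls averages over $E_0$, and it cannot detect a subspace of vanishing relative dimension.

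\end{document}
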